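\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\SLH}{\mathsf{SLH}}
\newcommand{\GPP}{\mathsf{GPP}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cccc}{\mathfrak{c}}
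\newcommand{\pppp}{\mathfrak{p}}
\newcommand{\Ec}{\mathfrak{E}_{\mathrm{c}}}

\begin{document}

\title[Countable dense homogeneity in large products]{Characterizing countable dense homogeneity in large products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a product of crowded, homogeneous, countable dense homogeneous ($\CDH$) Polish spaces is $\CDH$. For an uncountable product, this happens exactly when there are fewer than $\pppp$ factors and one of the following conditions holds:
\begin{itemize}
\item All factors are totally separated,
\item All but finitely many factors are connected, and every countable set can be moved into general position.
\end{itemize}
The same is true for countable products if $\covM>\omega_1$, or if each factor is strongly locally homogeneous or locally compact. This strengthens a theorem of Medini and Stepr\={a}ns and turns it into an equivalence. The method also characterizes the $\CDH$ uncountable powers of compact metrizable spaces, and it extends a theorem of Ungar to products of fewer than $\aleph_\omega$ arbitrary metrizable continua. Beyond Polish spaces, it shows that every product of fewer than $\pppp$ non-meager $\mathsf{P}$-filters is $\CDH$. This proves a conjecture of Medini and answers a question of Hru\v{s}\'{a}k.
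\end{abstract}

\keywords{Countable dense homogeneous, infinite product, Polish space, general position, continuum, $\mathsf{P}$-filter.}

\maketitle

\tableofcontents

\section{Introduction}

All spaces are Tychonoff, and finite sets count as countable. We write $\HH(X)$ for the homeomorphism group of a space $X$. A separable space $X$ is \emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$ can be mapped onto any other by an element of $\HH(X)$. For background, see \cite{HvM18}.

A space $X$ is \emph{strongly $n$-homogeneous} if every bijection between $n$-element subsets of $X$ extends to an element of $\HH(X)$. It is \emph{strongly locally homogeneous} ($\SLH$) if it has a base of sets $U$ such that any point of $U$ can be sent to any other by a homeomorphism that is the identity outside $U$. Every $\SLH$ Polish space is $\CDH$ \cite[Theorem 5.2]{ACvM}. A subset of $X=\prod_{\alpha\in\kappa}X_\alpha$ is in \emph{general position} if any two of its points differ in every coordinate. The product has the \emph{general position property} ($\GPP$) if each countable subset is mapped to a set in general position by some element of $\HH(X)$.

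Stepr\={a}ns and Zhou \cite{SZ} discovered that $2^\kappa$, $\RRR^\kappa$ and $[0,1]^\kappa$ are $\CDH$ for infinite $\kappa$ below the pseudointersection number $\pppp$. The closest work to ours is \cite{MS}, whose Theorems 7.1 and 8.1 give the following two results. The second one generalizes a theorem from \cite{HZ}.\footnote{\,It is stated in \cite{MS} for at most $\cccc$ factors. With more factors, the product is not separable.}

\begin{theorem}[Medini, Stepr\={a}ns]\label{t:MS}
Let $X$ be a product of fewer than $\pppp$ Polish spaces, each of which is $\SLH$ and strongly $n$-homogeneous for every $n$. If $X$ has the $\GPP$ then $X$ is $\CDH$.
\end{theorem}

\begin{theorem}[Medini, Stepr\={a}ns]\label{t:p}
A product of at least $\pppp$ separable metrizable spaces, each with more than one point, is never $\CDH$.
\end{theorem}

So the bound $\pppp$ is sharp, and the room for improvement lies in the hypotheses on the factors. Our main result (Theorem \ref{t:main}) weakens $\SLH$ to $\CDH$, weakens strong $n$-homogeneity to homogeneity, and gives the necessary and sufficient conditions displayed in the abstract. We also obtain the following results.
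\begin{itemize}
\item If $Z$ is Polish and $Z^\omega$ is $\CDH$, then $Z^\kappa$ is $\CDH$ either for no uncountable $\kappa$ or for exactly those below $\pppp$, and a simple criterion decides which. For compact $Z$, the assumption on $Z^\omega$ is also necessary (Theorem \ref{t:powers}).
\item Ungar \cite{U} proved that a metrizable continuum other than the circle is $\CDH$ if and only if it is strongly $n$-homogeneous for every $n$. This remains true for products of fewer than $\min\{\pppp,\aleph_\omega\}$ arbitrary metrizable continua. For powers, and for products of $\CDH$ continua, it holds all the way up to $\pppp$ (Theorem \ref{t:continua}).
\item A product of filters on $\omega$ is $\CDH$ if and only if it has fewer than $\pppp$ factors and each is a non-meager $\mathsf{P}$-filter (Theorem \ref{t:filters}). Medini \cite{M} proved the ``only if'' part and conjectured the converse.
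\end{itemize}

All of these rest on one matching theorem (Theorem \ref{t:match}). As in \cite{SZ} and \cite{MS}, a $\sigma$-centered poset builds a bijection between two dense sets from finite pieces. In \cite{MS}, the homeomorphisms are limits of infinite compositions, and this is where $\SLH$ is used. We instead choose them from families indexed by Polish spaces, which we extract from countable dense homogeneity itself. Baire category arguments of this kind go back to the use of the Effros theorem in \cite{U} (see also \cite{HvM14}). Section \ref{s:opt} contains counterexamples and lists what we leave open.

\section{Preliminaries and notation}

We follow \cite{Ku} for set theory, \cite{E} for topology and \cite{Ke} for Polish spaces. We will use the inequalities $\pppp\leq\mathfrak{t}\leq\mathfrak{b}$ and $\pppp\leq\covM$, the separability of products of at most $\cccc$ separable spaces, and Bell's Theorem \cite[Theorem III.3.61]{Ku}: any family of fewer than $\pppp$ dense subsets of a $\sigma$-centered poset is met by a filter.

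A space is \emph{crowded} if it is non-empty and has no isolated points. It is \emph{totally separated} if any two points are separated by a clopen set. A \emph{continuum} is a compact connected metrizable space with more than one point. Given $X=\prod_{\alpha\in\kappa}X_\alpha$ and $A\subseteq\kappa$, we set $X_A=\prod_{\alpha\in A}X_\alpha$, and we denote the projections by $\pi_\alpha$. A finite tuple $\bar{x}$ is \emph{injective} if its entries are distinct. Functions and restrictions are applied to tuples entrywise. For compact $X$, the group $\HH(X)$ carries the compact-open topology. Its weight is at most $w(X)+\omega$, and it is Polish if $X$ is metrizable.

\begin{lemma}\label{l:generic}
Let $X$ be a product of fewer than $\pppp$ non-empty Polish spaces. Let $\NN$ be a family of fewer than $\pppp$ sets, each nowhere dense in some finite power of $X$. Then $X$ has a countable dense subset $R$ such that no injective tuple from $R$ belongs to a member of $\NN$.
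\end{lemma}
\begin{proof}
Since $X^\omega$ is separable, its non-empty basic open sets form a $\sigma$-centered poset. Given fewer than $\pppp$ dense open subsets of $X^\omega$, Bell's Theorem yields a filter that is Cauchy in every coordinate (for fixed complete metrics) and contains, for each given set, a member whose closure lies in it. The limit of this filter belongs to all the given sets.

Now consider the following requirements on a sequence in $X^\omega$: it visits a given basic open subset of $X$, or its terms at a given injective tuple of indices avoid the closure of a given member of $\NN$. Each defines a dense open set. Let $R$ be the range of a sequence that satisfies them all.
\end{proof}

If $X$ is $\CDH$, then every countable subset of $X$ can be moved into $R$. This gives the following consequence.

\begin{corollary}\label{c:necessary}
Let $X$ be a $\CDH$ product of fewer than $\pppp$ non-empty Polish spaces. If all factors are crowded, then $X$ has the $\GPP$. If infinitely many factors are disconnected, then $X$ is totally separated.
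\end{corollary}
\begin{proof}
In the first case, the sets $\{(x,y):x(\alpha)=y(\alpha)\}$ are nowhere dense in $X^2$. In the second case, so is the closed set of all pairs that no clopen set separates.
\end{proof}

A continuous map $f:P\longrightarrow Z$ is \emph{skeletal} if the image of every non-empty open set is somewhere dense. In this case, for open $U\subseteq P$ and $W\subseteq Z$,
\begin{equation}\label{e:skel}
f[U]\text{ meets }W\text{ if and only if the interior of }\cl(f[U])\text{ meets }W.
\end{equation}
For the non-trivial direction, consider the image of $U\cap f^{-1}[W]$.

\begin{lemma}\label{l:orbit}
Let a topological group $\Gamma$ of weight at most $\lambda$ act on $Z$ by homeomorphisms, where $\lambda$ is infinite, and let $z\in Z$. If the map $\gamma\mapsto\gamma z$ is continuous but not skeletal, then $\Gamma z$ is covered by $\lambda$ nowhere dense sets.
\end{lemma}
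\begin{proof}
Pick a non-empty open $U$ with $Uz$ nowhere dense, and cover $\Gamma$ by $\lambda$ left translates of $U$.
\end{proof}

We call $(h_p:p\in P)$ a \emph{continuous family in $\HH(Y)$} if $(p,y)\mapsto(p,h_p(y))$ is a homeomorphism of $P\times Y$. These are the convenient pairs of \cite{MS} in different notation. If $P$ is non-empty and Polish, we speak of a \emph{Polish family}.

Continuous families arise from homeomorphisms of large products, by an argument familiar from Shchepin's spectral theorem \cite{S}. Let $X=\prod_{\alpha\in\kappa}X_\alpha$ be a product of Polish spaces, and let $h\in\HH(X)$. By \cite[2.7.12]{E}, we can fix countable sets $\varphi_h(\alpha)\subseteq\kappa$ such that $\pi_\alpha\circ h$ and $\pi_\alpha\circ h^{-1}$ depend only on the coordinates in $\varphi_h(\alpha)$. Call $A\subseteq\kappa$ \emph{$h$-closed} if $\varphi_h(\alpha)\subseteq A$ for all $\alpha\in A$. In this case $h$ induces some $h_A\in\HH(X_A)$. Unions of $h$-closed sets are $h$-closed, and every countable set lies in a countable $h$-closed set. If $A$ and $T$ are disjoint, and both $A$ and $A\cup T$ are $h$-closed, then $(h_A^{-1}\times\id)\circ h_{A\cup T}$ defines a continuous family $(u_a:a\in X_A)$ in $\HH(X_T)$ such that
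\begin{equation}\label{e:fiber}
u_{x\re A}(x\re T)=h(x)\re T\text{ for all }x\in X.
\end{equation}

When the factors are compact and $T$ is countable, the continuous families in $\HH(X_T)$ indexed by $X_A$ are just the continuous maps $X_A\longrightarrow\HH(X_T)$. With uniform convergence and pointwise operations, they form a completely metrizable group $\Gamma(A,T)$ of weight at most $|A|+\omega$.

\section{Homogeneity: general facts}

The purpose of this section is to show that strong $n$-homogeneity is almost automatic. The first lemma is due to van Mill (see \cite{vM11} and \cite{vM13}). We include a proof because we will apply it to non-metrizable spaces.

\begin{lemma}[van Mill]\label{l:open}
Let $X$ be a crowded $\CDH$ space, let $F\subseteq X$ be finite, and let $G$ be the pointwise stabilizer of $F$ in $\HH(X)$. Then every $G$-orbit in $X\setminus F$ is open.
\end{lemma}
\begin{proof}
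Let $D,E\subseteq X\setminus F$ be countable and dense. Set $h_0=\id$, and for $0<\xi<\omega_1$ choose $h_\xi\in\HH(X)$ with $h_\xi[E\cup F]=\bigcup_{\eta<\xi}h_\eta[D]$. By pressing down, there are $\eta<\xi$ with $h_\eta\re F=h_\xi\re F$. Then $h_\xi^{-1}\circ h_\eta$ belongs to $G$ and maps $D$ into $E$. Since $D$ can be made to contain any given point of $X\setminus F$, every orbit in $X\setminus F$ meets every countable dense subset of $X\setminus F$.

Fix such a subset $Q$, and let $O$ be an orbit. Since $Q\setminus O$ is not dense, there is a non-empty open $U\subseteq X\setminus F$ with $U\cap Q\subseteq O$. Translating by $G$, we see that every point of $X\setminus F$ has a neighborhood in which a countable subset of its own orbit is dense. Suppose that $U$ meets an orbit $O'\neq O$. Then some point of $U\cap Q$, hence every point of $O$, lies in the closure of a countable subset of $O'$. Replacing each point of $Q\cap O$ by such a subset, we get a countable dense set that misses $O$, a contradiction. So $U\subseteq O$, and $O$ is open.
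\end{proof}

\begin{lemma}\label{l:nhom}
A crowded space $X$ is strongly $n$-homogeneous for every $n$ in each of the following cases:
\begin{itemize}
\item $X$ is homogeneous and totally separated,
\item $X$ is $\CDH$, and the complement of every finite set is connected.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to show that the pointwise stabilizer of each finite set $F$ is transitive on $X\setminus F$. In the second case, this follows from Lemma \ref{l:open}. In the first case, let $x,y\notin F$ be distinct, and pick $h\in\HH(X)$ with $h(x)=y$. Choose disjoint clopen sets $A\ni x$ and $B\ni y$ that miss $F$, and set $U=A\cap h^{-1}[B]$. Use $h$ on $U$, $h^{-1}$ on $h[U]$, and the identity elsewhere.
\end{proof}

Recall that no finite set disconnects a product of two or more crowded connected spaces. The next result shows that the second case of Lemma \ref{l:nhom} misses only two connected Polish spaces. The separation order used in its proof is classical.

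\begin{theorem}\label{t:connected}
Let $Y$ be a crowded connected $\CDH$ Polish space. Then $Y$ is strongly $n$-homogeneous for every $n$, or $Y$ is homeomorphic to $\RRR$ or $\SSS^1$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:nhom}, we can assume that some finite set disconnects $Y$. Taking a minimal one, we obtain a finite $F$ such that $Z=Y\setminus F$ is connected and some point of $Z$ separates two points $a,b\in Z$. Let $S$ be the set of all $s\in Z\setminus\{a,b\}$ for which $Z\setminus\{s\}$ splits into disjoint open sets $L_s\ni a$ and $R_s\ni b$. Let $G$ be the pointwise stabilizer of $F\cup\{a,b\}$. Since $S$ is $G$-invariant, it is clopen in $Z\setminus\{a,b\}$ by Lemma \ref{l:open}. As $Y$ is homogeneous by the same lemma, it suffices to show that $S$ is homeomorphic to $\RRR$, for then $Y$ is a connected $1$-manifold.

The sets $L_s\cup\{s\}$ and $R_s\cup\{s\}$ are connected. Hence, for distinct $s,t\in S$, the conditions $s\in L_t$, $R_t\cup\{t\}\subseteq R_s$, $t\in R_s$ and $L_s\cup\{s\}\subseteq L_t$ are equivalent. Write $s<t$ if they hold. This is a linear order whose open rays are open. It does not depend on the chosen splittings, so $G$ preserves it.

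\noindent\textbf{Claim 1.} $S$ is connected.

\noindent\textit{Proof.} Otherwise there are a clopen subset $A$ of $S$ and points $s<t$ with $s\in A$ and $t\in S\setminus A$. The set $J=Z\setminus(L_s\cup R_t)$ is closed in $Z$ and misses $a$ and $b$. Therefore
$$
L_s\cup(A\cap L_t)=(L_s\cup\{s\})\cup(A\cap J)
$$
is clopen in $Z$. It contains $a$ but not $b$, a contradiction. $\blacksquare$

By Claim 1 and Lemma \ref{l:open}, $G$ is transitive on $S$. So the order has no endpoints, and its topology is connected and separable. Thus there is an order isomorphism $f:S\longrightarrow\RRR$, which is continuous. Through $f$, the group $G$ acts transitively on $\RRR$ by homeomorphisms.

\noindent\textbf{Claim 2.} $f^{-1}$ is continuous.

\noindent\textit{Proof.} If $U\subseteq S$ is non-empty and open, then countably many translates of $U$ cover $S$, so $f[U]$ is non-meager. Since $f^{-1}$ is Borel \cite[15.2]{Ke}, its restriction to some comeager $C\subseteq\RRR$ is continuous \cite[8.38]{Ke}. By the first observation, $f^{-1}[C]$ is dense in $S$. Let $r\in C$, and let $K$ be a closed neighborhood of $f^{-1}(r)$. Choose an open interval $I\ni r$ with $f^{-1}[I\cap C]\subseteq K$. This set is dense in the open set $f^{-1}[I]$, so $f^{-1}[I]\subseteq K$. Hence $f^{-1}$ is continuous at $r$, and by transitivity it is continuous everywhere. $\blacksquare$
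\end{proof}

\section{Flexible spaces}

The following notion will take over the role of strong local homogeneity.

\begin{definition}
A crowded Polish space $Y$ is \emph{flexible} if for every countable $D\subseteq Y$ there is a Polish family $(h_p:p\in P)$ in $\HH(Y)$ such that the map $p\mapsto h_p(\bar{d})\in Y^n$ is skeletal for every $n$ and every injective $\bar{d}\in D^n$.
\end{definition}

\begin{lemma}\label{l:cover}
If $Y$ is Polish, then $\HH(Y)$ is covered by $\omega_1$ Polish families. If $Y$ is also locally compact, then one family suffices.
\end{lemma}
\begin{proof}
In the locally compact case, use the stabilizer of $\infty$ in $\HH(Y\cup\{\infty\})$, or $\HH(Y)$ itself if $Y$ is compact. In general, fix a complete metric $\di$, a countable base $\BB$ and a countable dense set $Q$. Code $h\in\HH(Y)$ by $(h\re Q,h^{-1}\re Q)\in Y^Q\times Y^Q$. A pair $(f,g)$ is a code if and only if the following conditions hold:
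\begin{itemize}
\item Both $f$ and $g$ have oscillation $0$ at every point of $Y$,
\item For all $q\in Q$ and $k\in\omega$ there is $r\in Q$ with $\di(r,f(q))<2^{-k}$ and $\di(g(r),q)<2^{-k}$, and the same holds with $f$ and $g$ exchanged.
\end{itemize}
Indeed, the first says that $f$ and $g$ extend continuously to $Y$, and the second then says that the extensions are mutually inverse. So the set of codes is coanalytic, hence a union of $\omega_1$ Borel sets \cite[25.16]{Ke}.

Let $P$ be a non-empty Borel set of codes. By \cite[Section 13.A]{Ke}, it has a finer Polish topology in which the closed conditions $f[U\cap Q]\subseteq\cl(V)$ and $g[U\cap Q]\subseteq\cl(V)$ define open sets for all $U,V\in\BB$. Let $h_p$ be the homeomorphism coded by $p$. Given an open $W\ni h_p(y)$, choose $U,V\in\BB$ with $y\in U$ and $h_p[U]\subseteq V\subseteq\cl(V)\subseteq W$. Then $h_{p'}[U]\subseteq\cl(V)\subseteq W$ for all $p'$ near $p$. So $(p,y)\mapsto h_p(y)$ is continuous, and so is $(p,y)\mapsto h_p^{-1}(y)$ by symmetry.
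\end{proof}

\begin{theorem}\label{t:flexible}
A crowded Polish space $Y$ is flexible in each of the following cases:
\begin{itemize}
\item $Y$ is $\CDH$ and $\covM>\omega_1$,
\item $Y$ is $\CDH$ and locally compact,
\item $Y$ is $\SLH$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix a countable $D\subseteq Y$, which we can assume to be dense. In the first two cases, $\HH(Y)$ is covered by fewer than $\covM$ Polish families. Let $S$ be the Polish space of all bijections $\omega\longrightarrow D$, where $D$ is taken discrete. For each family $(h_p:p\in P)$ in the cover, define a continuous map $\Phi:P\times S\longrightarrow Y^\omega$ by $\Phi(p,s)=h_p\circ s$. Since $Y$ is $\CDH$, the ranges of these maps cover the comeager set of injective sequences with dense range. So some $\Phi$ has non-meager range.

Remove from $P\times S$ all open sets with meager image. What remains is a non-empty closed set $K$, all of whose non-empty relatively open subsets have non-meager image. We claim that $(h_p:(p,s)\in K)$ is the required family. Let $\bar{d}=(d_1,\ldots,d_n)$ be injective, and let $U\subseteq K$ be non-empty and open. After shrinking $U$, there are $k_1,\ldots,k_n$ such that $s(k_i)=d_i$ for all $(p,s)\in U$. Then $\{h_p(\bar{d}):(p,s)\in U\}$ is the projection of $\Phi[U]$ on the coordinates $k_1,\ldots,k_n$, so it is non-meager.

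In the third case, fix a complete metric $\di$. By closing off, find a countable group $G\leq\HH(Y)$ with the following property: for every $y$ in the $G$-orbit of a point of $D$ and every $\varepsilon>0$, the images of $y$ under the elements of $G$ supported in the $\varepsilon$-ball around $y$ are dense in a neighborhood of $y$. Give $G$ the discrete topology. Let $P$ be the closed set of all $p=(g_i:i\in\omega)\in G^\omega$ such that the maps $H_i=g_i\circ\cdots\circ g_0$ satisfy
$$
\di\big(H_{i+1}(y),H_i(y)\big)\leq 2^{-i}\text{ and }\di\big(H_{i+1}^{-1}(y),H_i^{-1}(y)\big)\leq 2^{-i}
$$
for all $i$ and $y$. By the Inductive Convergence Criterion (see \cite[Theorem 3.1]{MS} and its proof), $H_i$ and $H_i^{-1}$ converge uniformly to a homeomorphism $h_p$ and its inverse. If $p$ and $p'$ agree up to $i$, then $h_p$ and $h_{p'}$ are uniformly $2^{2-i}$-close, and so are their inverses. Hence this is a Polish family.

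Consider an initial segment $(g_0,\ldots,g_i)$ of an element of $P$ and an injective $\bar{d}\in D^n$. Choose disjoint balls around the entries of $H_i(\bar{d})$ such that they and their preimages under $H_i$ have diameter at most $2^{-i}$. If $g$ is a product of elements of $G$, one supported in each ball, then $p=(g_0,\ldots,g_i,g,\id,\id,\ldots)\in P$. The resulting tuples $h_p(\bar{d})$ are dense in a neighborhood of $H_i(\bar{d})$.
\end{proof}

\section{The matching theorem}

The homeomorphisms $h_p$ below need not act coordinatewise. This generality will be used in Section \ref{s:continua}.

\begin{theorem}\label{t:match}
Let $\kappa<\pppp$, and let $X_\alpha$ and $P_\alpha$ for $\alpha\in\kappa$ be non-empty Polish spaces. Assume that $X=\prod_{\alpha\in\kappa}X_\alpha$ is crowded, and let $D$ and $E$ be countable dense subsets of $X$. Let $h_p\in\HH(X)$ for $p\in P=\prod_{\alpha\in\kappa}P_\alpha$, and let $F_0\subseteq\kappa$ be finite. Assume that for every $\alpha\in\kappa$ and every injective $\bar{x}\in(D\cup E)^n$ there is a skeletal map $f_{\alpha,\bar{x}}:P_\alpha\longrightarrow X_\alpha^n$ such that:
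\begin{itemize}
\item $\pi_\alpha(h_p(\bar{x}))=f_{\alpha,\bar{x}}(p(\alpha))$ for every $p\in P$,
\item $f_{\alpha,\bar{x}}$ has dense range if $\alpha\notin F_0$.
\end{itemize}
Then $h_p[D]=h_q[E]$ for some $p,q\in P$.
\end{theorem}
\begin{proof}
For each $\alpha$, fix a complete metric on $P_\alpha$ and a countable base $\BB_\alpha\ni P_\alpha$ of non-empty sets. Denote by $I_\alpha(U,\bar{x})$ the interior of $\cl(f_{\alpha,\bar{x}}[U])$. Let $\sigma$ be a finite partial injection from $D$ to $E$, and let $\bar{d}$ enumerate its domain. We call $(U,V)\in\BB_\alpha^2$ \emph{$\sigma$-linked} if
$$
I_\alpha(U,\bar{d})\cap I_\alpha\big(V,\sigma(\bar{d})\big)\neq\varnothing.
$$
The order of the enumeration is irrelevant, and every pair is $\varnothing$-linked.

Let $\PPP$ consist of all triples $(\sigma,F,\zeta)$, where $\sigma$ is as above, $F_0\subseteq F\in[\kappa]^{<\omega}$, and $\zeta$ assigns a $\sigma$-linked pair $(U_\alpha,V_\alpha)\in\BB_\alpha^2$ to each $\alpha\in F$. A condition is strengthened by enlarging $\sigma$ and $F$ and by shrinking the sets $U_\alpha$ and $V_\alpha$. In the next two proofs, $(\sigma,F,\zeta)$ is a given condition, $\bar{d}$ enumerates $\dom(\sigma)$, and $\bar{e}=\sigma(\bar{d})$.

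\noindent\textbf{Claim 1.} Given $\alpha\in\kappa$ and $k\in\omega$, the conditions such that $\alpha\in F$ and $U_\alpha,V_\alpha$ have diameter at most $2^{-k}$ are dense.

\noindent\textit{Proof.} If $\alpha\notin F$ then $\alpha\notin F_0$, so we can add $\alpha$ with the $\sigma$-linked pair $(P_\alpha,P_\alpha)$. Now set $W=I_\alpha(U_\alpha,\bar{d})\cap I_\alpha(V_\alpha,\bar{e})$. Choose a small basic $U\subseteq U_\alpha$ that $f_{\alpha,\bar{d}}$ maps into $W$. By \eqref{e:skel}, the open set $W'=W\cap I_\alpha(U,\bar{d})$ is non-empty. Choose a small basic $V\subseteq V_\alpha$ that $f_{\alpha,\bar{e}}$ maps into $W'$. By \eqref{e:skel} again, $(U,V)$ is $\sigma$-linked. $\blacksquare$

\noindent\textbf{Claim 2.} Given $d\in D$, the conditions with $d\in\dom(\sigma)$ are dense. The same holds for $e\in E$ and $\ran(\sigma)$.

\noindent\textit{Proof.} By symmetry, it is enough to consider $d\in D\setminus\dom(\sigma)$. Let $\alpha\in F$, and set $W_\alpha=I_\alpha(U_\alpha,\bar{d})\cap I_\alpha(V_\alpha,\bar{e})$. The image of $U_\alpha$ under $f_{\alpha,\bar{d}^\frown d}$ meets $W_\alpha\times X_\alpha$. So, by \eqref{e:skel}, there are non-empty open sets $W'_\alpha\subseteq W_\alpha$ and $O_\alpha\subseteq X_\alpha$ with
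$$
W'_\alpha\times O_\alpha\subseteq I_\alpha(U_\alpha,\bar{d}^\frown d).
$$
Choose $q\in P$ such that $q(\alpha)\in V_\alpha$ and $f_{\alpha,\bar{e}}(q(\alpha))\in W'_\alpha$ for every $\alpha\in F$. Since $h_q[E\setminus\ran(\sigma)]$ is dense in $X$, there is $e\in E\setminus\ran(\sigma)$ with $h_q(e)(\alpha)\in O_\alpha$ for every $\alpha\in F$. Then $f_{\alpha,\bar{e}^\frown e}(q(\alpha))\in W'_\alpha\times O_\alpha$, so $I_\alpha(V_\alpha,\bar{e}^\frown e)$ meets $W'_\alpha\times O_\alpha$ by \eqref{e:skel}. Hence $(\sigma\cup\{(d,e)\},F,\zeta)$ is a condition. $\blacksquare$

\noindent\textbf{Claim 3.} $\PPP$ is $\sigma$-centered.

\noindent\textit{Proof.} Fix a countable dense subset $C$ of the product of the countable discrete spaces $\BB_\alpha^2$. Every $\zeta$ is a restriction of an element of $C$. Finitely many conditions with the same $\sigma$, whose third entries are restrictions of the same element of $C$, have a common extension obtained by taking unions. $\blacksquare$

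By Bell's Theorem, some filter on $\PPP$ meets all the dense sets of Claims 1 and 2. Its first entries form a bijection $\sigma:D\longrightarrow E$. For each $\alpha$, its sets $U_\alpha$ and $V_\alpha$ form Cauchy filter bases, whose limits we call $p(\alpha)$ and $q(\alpha)$.

Suppose that $h_p(d)(\alpha)\neq h_q(\sigma(d))(\alpha)$ for some $d$ and $\alpha$. By continuity, the filter contains a condition that mentions $d$ and $\alpha$ and for which $f_{\alpha,d}[U_\alpha]$ and $f_{\alpha,\sigma(d)}[V_\alpha]$ have disjoint closures. This contradicts linkedness. So $h_p(d)=h_q(\sigma(d))$ for all $d\in D$.
\end{proof}

\begin{corollary}\label{c:match}
Let $1\leq\kappa<\pppp$, and let $X_\alpha$ for $\alpha\in\kappa$ be flexible spaces, all but finitely many of which are strongly $n$-homogeneous for every $n$. Let $D$ and $E$ be countable dense subsets of $X=\prod_{\alpha\in\kappa}X_\alpha$ such that $D\cup E$ is in general position. Then $h[D]=E$ for some $h\in\HH(X)$. In particular, if $X$ has the $\GPP$ then $X$ is $\CDH$.
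\end{corollary}
\begin{proof}
Let $(h^\alpha_p:p\in P_\alpha)$ witness the flexibility of $X_\alpha$ for the set $\pi_\alpha[D\cup E]$. If $X_\alpha$ is strongly $n$-homogeneous for every $n$, fix $p_0\in P_\alpha$ and a countable $G\subseteq\HH(X_\alpha)$ such that $\{g(h^\alpha_{p_0}(\bar{y})):g\in G\}$ is dense in $X_\alpha^n$ for each injective $n$-tuple $\bar{y}$ from $\pi_\alpha[D\cup E]$. Then replace the family by $(g\circ h^\alpha_p:(g,p)\in G\times P_\alpha)$, with $G$ discrete. By general position, each $\pi_\alpha$ maps injective tuples from $D\cup E$ to injective tuples. So Theorem \ref{t:match} applies to $h_p=\prod_{\alpha\in\kappa}h^\alpha_{p(\alpha)}$.
\end{proof}

In particular, flexible spaces are $\CDH$. Also notice that Corollary \ref{c:match} and Theorem \ref{t:flexible} imply Theorem \ref{t:MS}. Indeed, discard the one-point factors. If at least two factors remain, then the $\GPP$ forces them all to be crowded. The case of a single factor is \cite[Theorem 5.2]{ACvM}.

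\section{General position}

We give two ways of obtaining the $\GPP$. In the first, the factors need not be Polish.

\begin{lemma}\label{l:gppsep}
Let $X_\alpha$ for $\alpha\in\kappa$ be totally separated spaces, where $\kappa\geq 1$. Assume that for every $\alpha$ and every countable $C\subseteq X_\alpha$ there is a Polish family $(h_p:p\in P)$ in $\HH(X_\alpha)$ such that, for each $y\in C$, the map $p\mapsto h_p(y)$ is constant on no non-empty open set. Then $X=\prod_{\alpha\in\kappa}X_\alpha$ has the $\GPP$.
\end{lemma}
\begin{proof}
We begin with the case of a single coordinate.

\noindent\textbf{Claim.} If $Z$ is totally separated and $D\subseteq Z\times X_\alpha$ is countable, then there is a continuous family $(u_z:z\in Z)$ in $\HH(X_\alpha)$ such that $(z,y)\mapsto u_z(y)$ is injective on $D$.

\noindent\textit{Proof.} Assume that $D\neq\varnothing$, and apply the hypothesis to the projection $C$ of $D$ on $X_\alpha$. Then $P$ is crowded, and $\{(p,q):h_p(y)=h_q(y')\}$ is closed and nowhere dense for all $y,y'\in C$. By Mycielski's theorem \cite[19.1]{Ke}, there is a Cantor set $K\subseteq P$ such that $h_p[C]\cap h_q[C]=\varnothing$ for distinct $p,q\in K$. Countably many clopen subsets of $Z$ yield a continuous $\psi:Z\longrightarrow K$ that is injective on the projection of $D$ on $Z$. Set $u_z=h_{\psi(z)}$. $\blacksquare$

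Let $D\subseteq X$ be countable. By the claim with $Z=X_{\kappa\setminus\{0\}}$, we can assume that $\pi_0$ is injective on $D$. For each $\alpha\neq 0$, apply the claim to $\{(d(0),d(\alpha)):d\in D\}$ to get a family $u^\alpha$. Set $h(x)(0)=x(0)$ and $h(x)(\alpha)=u^\alpha_{x(0)}(x(\alpha))$. Then $h\in\HH(X)$, and $h[D]$ is in general position.
\end{proof}

The Baire category arguments in the next proof are modeled on \cite[Theorem 8.5]{MS}. We will use Fitzpatrick's theorem \cite{F} that $\CDH$ continua are locally connected, hence arcwise connected.

\begin{lemma}\label{l:gppcont}
Let $1\leq\kappa<\pppp$, and let $X_\alpha$ for $\alpha\in\kappa$ be $\CDH$ continua. If $X=\prod_{\alpha\in\kappa}X_\alpha$ is strongly $2$-homogeneous, then it has the $\GPP$.
\end{lemma}
\begin{proof}
Let $D\subseteq X$ be countable. Fix $x,y\in X$ that differ only in coordinate $0$, and $h\in\HH(X)$ such that $h(x)$ and $h(y)$ differ in all coordinates.

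\noindent\textbf{Claim 1.} There are a countable $h$-closed set $\Omega\ni 0$ and $g\in\HH(X_\Omega)$ such that $g(d\re\Omega)$ and $g(e\re\Omega)$ differ in all coordinates whenever $d,e\in D$ are distinct.

\noindent\textit{Proof.} The orbit of $(d,e)$ is the complement of the diagonal in $X^2$. By Lemmas \ref{l:generic} and \ref{l:orbit}, the map $g\mapsto(g(d),g(e))$ is skeletal on $\HH(X)$. So each set
$$
U_{d,e,\alpha}=\{g\in\HH(X):g(d)(\alpha)\neq g(e)(\alpha)\}
$$
is dense. By closing off, find a non-empty countable $G\subseteq\HH(X)$ and a countable $\Omega\ni 0$ such that:
\begin{itemize}
\item $\Omega$ is $g$-closed for every $g\in G\cup\{h\}$,
\item Given $g\in G$, distinct $d,e\in D$, $\alpha\in\Omega$, a finite $F\subseteq\Omega$ and $k\in\omega$, some element of $G\cap U_{d,e,\alpha}$ is uniformly $2^{-k}$-close to $g$ in each coordinate from $F$.
\end{itemize}
The closure of $\{g_\Omega:g\in G\}$ in $\HH(X_\Omega)$ is Polish. Each of the countably many requirements of the claim defines a dense open subset of it, so the Baire category theorem applies. $\blacksquare$

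We can therefore assume that distinct points of $D$ differ in every coordinate from $\Omega$. Take a continuous increasing chain of $h$-closed sets that goes from $\Omega$ to $\kappa$ with countable differences. Let $T$ be one of these differences.

\noindent\textbf{Claim 2.} Given $w\in X_T$ and $\alpha\in T$, there is a continuous family $(v_t:t\in[0,1])$ in $\HH(X_T)$ such that $v_0=\id$ and $v_t(w)(\alpha)\neq w(\alpha)$ for arbitrarily small $t$.

\noindent\textit{Proof.} Let $A$ be the member of the chain that precedes $T$, and set $z=x\re T=y\re T$. Restrict the family in \eqref{e:fiber} to an arc from $x\re A$ to $y\re A$. This gives $(u_t:t\in[0,1])$ with $u_0(z)(\alpha)\neq u_1(z)(\alpha)$. Let $r<1$ be maximal such that $t\mapsto u_t(z)(\alpha)$ is constant on $[0,r]$. The factors are homogeneous by Lemma \ref{l:open}, so some coordinatewise homeomorphism $k$ of $X_T$ maps $w$ to $u_r(z)$. Set $v_t=k^{-1}\circ u_{r+t(1-r)}\circ u_r^{-1}\circ k$. $\blacksquare$

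Given distinct $d,e\in D$ and $\alpha\in T$, consider the open set of all $u$ in the Polish group $\Gamma(\{0\},T)$ such that
$$
u_{d(0)}(d\re T)(\alpha)\neq u_{e(0)}(e\re T)(\alpha).
$$
This set is dense. Indeed, if $u$ is not in it, apply Claim 2 to $w=u_{d(0)}(d\re T)$, and choose a continuous $\psi:X_0\longrightarrow[0,1]$ with $\psi(d(0))=1$ and $\psi(e(0))=0$. The families $(v_{t\psi(s)}\circ u_s:s\in X_0)$ tend to $u$ as $t\to 0$, and they belong to the set for arbitrarily small $t$. So some $u^T$ belongs to all these sets. The homeomorphism that keeps $z\re\Omega$ and replaces each $z\re T$ by $u^T_{z(0)}(z\re T)$, for $z\in X$, puts $D$ in general position.
\end{proof}

\section{The main result and its consequences for powers}

We can now prove the characterization announced in the abstract.

\begin{theorem}\label{t:main}
Let $\kappa\geq 1$ be a cardinal, and let $X_\alpha$ for $\alpha\in\kappa$ be crowded $\CDH$ Polish spaces, all but finitely many of which are homogeneous. If $\kappa\leq\omega$ and $\covM=\omega_1$, assume also that each $X_\alpha$ is $\SLH$ or locally compact. Then $X=\prod_{\alpha\in\kappa}X_\alpha$ is $\CDH$ if and only if $\kappa<\pppp$ and one of the following conditions holds:
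\begin{itemize}
\item[(a)] Every $X_\alpha$ is totally separated,
\item[(b)] All but finitely many $X_\alpha$ are connected, and $X$ has the $\GPP$.
\end{itemize}
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{t:p} and Corollary \ref{c:necessary}. Conversely, assume that $\kappa<\pppp$. If $\kappa$ is uncountable, then $\omega_1<\pppp\leq\covM$. So in all cases the factors are flexible by Theorem \ref{t:flexible}.

If (a) holds, then $X$ has the $\GPP$ by Lemma \ref{l:gppsep}, and the homogeneous factors are strongly $n$-homogeneous for every $n$ by Lemma \ref{l:nhom}. Hence Corollary \ref{c:match} applies.

Assume that (b) holds. If infinitely many factors are homeomorphic to $\RRR$ or $\SSS^1$, group them in pairs. This preserves the $\GPP$, and the new factors are connected surfaces, which are $\SLH$, hence flexible. By Theorem \ref{t:connected}, all but finitely many factors are now strongly $n$-homogeneous for every $n$. Again, Corollary \ref{c:match} applies.
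\end{proof}

For powers, the $\GPP$ can be traded for a condition that does not mention $\kappa$. The compact case requires one more lemma.

\begin{lemma}\label{l:down}
Let $Z$ be a compact metrizable space with $|Z|\geq 2$, and let $\omega_1\leq\kappa<\pppp$. If $Z^\kappa$ is $\CDH$, or strongly $n$-homogeneous for every $n$, then $Y=Z^\omega$ is $\CDH$.
\end{lemma}
\begin{proof}
Under either assumption, Lemmas \ref{l:generic} and \ref{l:orbit} show that $g\mapsto g(\bar{x})$ is skeletal on $\HH(Z^\kappa)$ for every injective $\bar{x}$. We will prove the same for $Y$. Then $\HH(Y)$ witnesses that $Y$ is flexible, hence $\CDH$.

Fix an injective $\bar{y}\in Y^n$, $m\in\omega$ and $\varepsilon>0$. Let $V\subseteq\HH(Z^\kappa)$ and $V'\subseteq\HH(Y)$ consist of the homeomorphisms that move each coordinate below $m$ by less than $\varepsilon$. The sets of the form $V'$ are a base at the identity, so it suffices to show that $V'\bar{y}$ is somewhere dense. Let $c\in Z^n$ be a cluster point of the sequence $(\pi_k(\bar{y}):k\in\omega)$. Extend $\bar{y}$ to $\bar{x}\in(Z^\kappa)^n$ by setting $\pi_\beta(\bar{x})=c$ for $\beta\geq\omega$. Then $\{g(\bar{x})\re\omega:g\in V\}$ is dense in some non-empty open $W\subseteq Y^n$.

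Let $W'\subseteq W$ be a non-empty basic open set, determined by the coordinates below some $m'\geq m$. Pick $g\in V$ with $g(\bar{x})\re\omega\in W'$, and a countable $g$-closed $\Omega\supseteq\omega$. There is a neighborhood $O$ of $\bar{x}\re\Omega$, determined by a finite set $F\supseteq m'$, such that $g_\Omega(\bar{z})\re\omega\in W'$ for all $\bar{z}\in O$. Since $c$ is a cluster point, there is a bijection $b:\Omega\longrightarrow\omega$ that is the identity on $F\cap\omega$ and satisfies $\bar{y}\circ b\in O$. Define $g'\in\HH(Y)$ by $g'(y)=g_\Omega(y\circ b)\circ b^{-1}$. As $b$ fixes all coordinates below $m'$, we have $g'\in V'$ and $g'(\bar{y})\in W'$. So $V'\bar{y}$ is dense in $W$.
\end{proof}

\begin{theorem}\label{t:powers}
Let $Z$ be a Polish space with $|Z|\geq 2$, let $Y=Z^\omega$, and let $\kappa$ be uncountable. Assume that $Z$ is compact or that $Y$ is $\CDH$. Then $Z^\kappa$ is $\CDH$ if and only if the following conditions hold:
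\begin{itemize}
\item[(a)] $\kappa<\pppp$,
\item[(b)] $Y$ is $\CDH$,
\item[(c)] There is a non-constant continuous family in $\HH(Y)$ indexed by $Y$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume that $Z^\kappa$ is $\CDH$. Then (a) follows from Theorem \ref{t:p}, and (b) holds by assumption or by Lemma \ref{l:down}. Identify $Z^\kappa$ with $Y^\kappa$, and let $x,y\in Y^\kappa$ differ only in coordinate $0$. By Corollary \ref{c:necessary}, there is a homeomorphism $h$ such that $h(x)$ and $h(y)$ differ in all coordinates. Choose countable $h$-closed sets $A\subsetneq B$ with $0\in A$, and set $T=B\setminus A$. The family in \eqref{e:fiber} is non-constant. Since $Y^A$ and $Y^T$ are homeomorphic to $Y$, this proves (c).

Conversely, assume (a), (b) and (c). Then $Y$ is flexible by Theorem \ref{t:flexible}. It is also strongly $n$-homogeneous for every $n$. If $Z$ is connected, this follows from Lemma \ref{l:nhom}. Otherwise, $Y$ is totally separated by Corollary \ref{c:necessary}. Its orbits are open by Lemma \ref{l:open}, and any non-empty open set can be made to meet any other by permuting coordinates. So $Y$ is homogeneous, and Lemma \ref{l:nhom} applies again.

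Fix a family as in (c), and $a,b,z\in Y$ with $u_a(z)\neq u_b(z)$. Let $D$ and $E$ be countable dense subsets of $Z^\kappa$, and set $Q=D\cup E$. Countably many coordinates separate the points of $Q$. So we can regroup $Z^\kappa$ as
$$
Y\times\prod_{\xi\in\kappa}Y^{[Q]^2}
$$
in such a way that the projection $x\mapsto x(0)$ on the first factor is injective on $Q$. Consider a coordinate $j=(\xi,\{d,e\})$. If $d(j)\neq e(j)$, set $u^j_s=\id$ for all $s\in Y$. Otherwise, choose $f,g\in\HH(Y)$ with $f(d(0))=a$, $f(e(0))=b$ and $g(d(j))=z$, and set $u^j_s=u_{f(s)}\circ g$. Define a homeomorphism $k$ by $k(x)(0)=x(0)$ and $k(x)(j)=u^j_{x(0)}(x(j))$. Then $k[Q]$ is in general position with respect to the displayed factors, each of which is homeomorphic to $Y$. Corollary \ref{c:match} now maps $k[D]$ onto $k[E]$.
\end{proof}

\begin{corollary}\label{c:powers}
Let $Z$ be a Polish space such that $Z^\omega$ is $\CDH$. Assume that $Z$ is disconnected, or that $Z$ is a topological group, or that $Z^\omega$ admits a non-constant isotopy. Then $Z^\kappa$ is $\CDH$ for every infinite $\kappa<\pppp$.
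\end{corollary}
\begin{proof}
We can assume that $|Z|\geq 2$, and we verify (c). In the first case, let $u_s$ be the identity or a transposition of coordinates, according to whether $s$ lies in a fixed non-trivial clopen set. In the second case, use translations. In the third case, compose the isotopy with a suitable continuous map $Z^\omega\longrightarrow[0,1]$.
\end{proof}

Complete Erd\H{o}s space $\Ec$ is Polish and totally separated, but not zero-dimensional. Dijkstra \cite{D} proved that $\Ec^\omega$ is $\CDH$, so we obtain the following.

\begin{corollary}
Let $\kappa$ be infinite. Then $\Ec^\kappa$ is $\CDH$ if and only if $\kappa<\pppp$.
\end{corollary}

No way of factoring $\Ec^\kappa$ brings it within the scope of Theorem \ref{t:MS}, because totally separated $\SLH$ spaces are zero-dimensional.\footnote{\,If $h$ is supported in $U$, and $C$ is a clopen set containing $x$ but not $h(x)$, then $C\setminus h^{-1}[C]$ is a clopen neighborhood of $x$ inside $U$.}

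\section{Products of continua}\label{s:continua}

In this section we treat compact factors that need not even be homogeneous. The bound $\aleph_\omega$ enters only through the following lemma.

\begin{lemma}\label{l:catch}
Let $I$ be a non-empty set with $|I|<\aleph_\omega$. There is a family $\Ss_I$ of at most $|I|+\omega$ pairs $(A,T)$ of disjoint subsets of $I$, with $T$ non-empty and countable, that has the following property. For every $\varphi:I\longrightarrow[I]^{\leq\omega}$ there is a partition $(T_\xi:\xi<\lambda)$ of $I$ such that each $A_\xi=\bigcup_{\eta<\xi}T_\eta$ is closed under $\varphi$, and $(A_\xi,T_\xi)\in\Ss_I$ for all $\xi<\lambda$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. For countable $I$, set $\Ss_I=\{(\varnothing,I)\}$. For $I=\omega_{n+1}$, set
$$
\Ss_I=\{(\gamma\cup A,T):\gamma<\delta<\omega_{n+1}\text{ and }(A,T)\in\Ss_{\delta\setminus\gamma}\}.
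$$
The ordinals closed under $\varphi$ form a club that contains $0$. For consecutive members $\gamma<\delta$ of this club, apply the inductive hypothesis to $\alpha\mapsto\varphi(\alpha)\setminus\gamma$ on $\delta\setminus\gamma$. Then concatenate the resulting partitions.
\end{proof}

\begin{theorem}\label{t:continua}
Let $\kappa\geq 2$, and let $X_\alpha$ for $\alpha\in\kappa$ be continua. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\kappa<\aleph_\omega$,
\item[(b)] All the $X_\alpha$ are equal,
\item[(c)] All the $X_\alpha$ are $\CDH$.
\end{itemize}
Then $X=\prod_{\alpha\in\kappa}X_\alpha$ is $\CDH$ if and only if $\kappa<\pppp$ and $X$ is strongly $n$-homogeneous for every $n$. In case {\rm(c)}, strong $2$-homogeneity suffices.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{t:p} and Lemma \ref{l:nhom}. Sufficiency in case (c) follows from Lemma \ref{l:gppcont} and Theorem \ref{t:main}. In case (b) with $\kappa$ uncountable, we apply Theorem \ref{t:powers}. Its second condition holds by Lemma \ref{l:down}. The argument given for its third condition only requires moving one pair of points, so it works under strong $2$-homogeneity.

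It remains to prove sufficiency in case (a). Fix countable dense sets $D$ and $E$. Given $(A,T)\in\Ss_\kappa$ and an injective $\bar{x}\in(D\cup E)^n$, let $\Gamma(A,T)$ act on $X_T^n$ by
$$
u\cdot(z_1,\ldots,z_n)=\big(u_{x_1\re A}(z_1),\ldots,u_{x_n\re A}(z_n)\big),
$$
and set $f_{A,T,\bar{x}}(u)=u\cdot(\bar{x}\re T)$. Whenever this map is not skeletal, use Lemma \ref{l:orbit} to cover its range by $\kappa+\omega$ nowhere dense sets, and put their preimages in $X^n$ into a family $\NN$. Then $|\NN|<\pppp$. Let $R$ be given by Lemma \ref{l:generic}.

For each injective $\bar{x}$ from $D\cup E$ and each injective $\bar{r}$ from $R$ of the same length, choose $h\in\HH(X)$ with $h(\bar{x})=\bar{r}$. Let $\varphi(\alpha)$ be the union of the sets $\varphi_h(\alpha)$ over these countably many $h$. Let $(T_\xi:\xi<\lambda)$ be given by Lemma \ref{l:catch}, and set $f_{\xi,\bar{x}}=f_{A_\xi,T_\xi,\bar{x}}$. By \eqref{e:fiber}, the range of $f_{\xi,\bar{x}}$ contains $\bar{r}\re T_\xi$ for every injective $\bar{r}\in R^n$. So this range is dense, and $f_{\xi,\bar{x}}$ is skeletal by the choice of $R$.

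Fix a complete metric on $\Gamma(A_\xi,T_\xi)$. Since the spaces $X_{T_\xi}^n$ are second-countable, closing off yields a countable $G_\xi\subseteq\Gamma(A_\xi,T_\xi)$ such that, for every $\bar{x}$:
\begin{itemize}
\item $f_{\xi,\bar{x}}[G_\xi]$ is dense,
\item $f_{\xi,\bar{x}}[G_\xi\cap B]$ is dense in $f_{\xi,\bar{x}}[B]$ for every open ball $B$ of rational radius centered in $G_\xi$.
\end{itemize}
Then $P_\xi=\cl(G_\xi)$ is Polish, and the restrictions $f_{\xi,\bar{x}}\re P_\xi$ are skeletal with dense range. For $p\in\prod_{\xi<\lambda}P_\xi$, define $h_p:X\longrightarrow X$ by
$$
h_p(x)\re T_\xi=p(\xi)_{x\re A_\xi}(x\re T_\xi).
$$
This map is continuous. It is bijective, because the equation $h_p(x)=y$ determines each $x\re T_\xi$ by recursion on $\xi$. By compactness, $h_p\in\HH(X)$. Theorem \ref{t:match}, applied to the factors $X_{T_\xi}$, concludes the proof.
\end{proof}

In particular, if $\pppp<\aleph_\omega$, then the equivalence in Theorem \ref{t:continua} holds for every product of two or more continua.

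\section{Products of filters}

Here a \emph{filter} is a proper filter on $\omega$ containing the cofinite sets, viewed as a (dense) subspace of $2^\omega$. It is a \emph{$\mathsf{P}$-filter} if any countably many of its elements almost contain a single element. Hern\'{a}ndez-Guti\'{e}rrez and Hru\v{s}\'{a}k \cite{HH} proved that non-meager $\mathsf{P}$-filters are $\CDH$, using homeomorphisms of $2^\omega$ that do not alter the digits in a suitable element of the filter. We combine their idea with Theorem \ref{t:match}, applied to a finer topology, to prove \cite[Conjecture 1.3]{M}. This also answers Hru\v{s}\'{a}k's question of which powers of filters are $\CDH$ (see \cite[Question 1.2]{M}).

We will need the following version \cite[Lemma 3.2]{M} of a theorem of Talagrand.

\begin{lemma}[Medini]\label{l:talagrand}
Let $\FF_\alpha$ for $\alpha\in\kappa$ be non-meager filters, where $\kappa<\mathfrak{t}$, and let $a_i\subseteq\omega$ for $i\in\omega$ be disjoint finite sets. Then there are an infinite $I\subseteq\omega$ and $z_\alpha\in\FF_\alpha$ such that $z_\alpha\cap a_i=\varnothing$ for all $\alpha\in\kappa$ and $i\in I$.
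\end{lemma}

\begin{theorem}\label{t:filters}
Let $\FF_\alpha$ for $\alpha\in\kappa$ be filters. Then $X=\prod_{\alpha\in\kappa}\FF_\alpha$ is $\CDH$ if and only if $\kappa<\pppp$ and each $\FF_\alpha$ is a non-meager $\mathsf{P}$-filter.
\end{theorem}
\begin{proof}
Necessity is \cite[Theorem 5.1]{M}. For sufficiency, assume that $\kappa\geq 1$, and fix countable dense subsets $D$ and $E$ of $X$. Each $\FF_\alpha$ contains a coinfinite set $w$, and the translations $y\mapsto y\triangle s$ for $s\subseteq\omega\setminus w$ form a Polish family as required by Lemma \ref{l:gppsep}. So we can assume that $D\cup E$ is in general position.

Choose $v_\alpha\in\FF_\alpha$ with $v_\alpha\subseteq^\ast x(\alpha)$ for all $x\in D\cup E$. Given a finite $F\subseteq\kappa$ and $n\in\omega$, choose $m_F(n)$ so large that, for every $(s_\alpha:\alpha\in F)\in(2^n)^F$, both $D$ and $E$ contain a point $x$ satisfying
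$$
x(\alpha)\re n=s_\alpha\text{ and }x(\alpha)\supseteq v_\alpha\setminus m_F(n)\text{ for all }\alpha\in F.
$$
Since $\kappa<\mathfrak{b}$, a single function $m$ eventually dominates every $m_F$. We can assume that $m(n)>n$ for all $n$. Set $k_0=0$ and $k_{i+1}=m(k_i)$. By Lemma \ref{l:talagrand}, there are an infinite $I$ and $z_\alpha\in\FF_\alpha$, with $z_\alpha\subseteq v_\alpha$, such that $z_\alpha\cap[k_i,k_{i+1})=\varnothing$ for all $\alpha\in\kappa$ and $i\in I$.

Give $Y_\alpha=\{y\subseteq\omega:z_\alpha\subseteq^\ast y\}$ the topology with basic open sets
$$
N_\alpha(s)=\{y\subseteq\omega:y\re n=s\text{ and }y\supseteq z_\alpha\setminus n\},\text{ for }n\in\omega\text{ and }s\in 2^n.
$$
Then $Y_\alpha$ is the topological sum of the countably many Cantor sets $\{y:y\cap z_\alpha=c\}$, where $c$ is cofinite in $z_\alpha$. In particular, it is crowded and Polish.

\noindent\textbf{Claim 1.} $D$ and $E$ are dense subsets of $Y=\prod_{\alpha\in\kappa}Y_\alpha$.

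\noindent\textit{Proof.} They are contained in $Y$ because $z_\alpha\subseteq v_\alpha$. Consider sets $N_\alpha(s_\alpha)$ for $\alpha$ in a finite set $F$. Pick $i\in I$ such that $k_i$ exceeds the lengths of the $s_\alpha$ and $m_F(k_i)\leq k_{i+1}$. Extend each $s_\alpha$ by $1$'s to length $k_i$, and let $x$ be a corresponding point from the definition of $m_F(k_i)$. Then $x(\alpha)\supseteq z_\alpha\setminus k_{i+1}=z_\alpha\setminus k_i$, so $x(\alpha)\in N_\alpha(s_\alpha)$ for all $\alpha\in F$. $\blacksquare$

Let $G_\alpha$ be the closed subgroup of $\HH(2^\omega)$ consisting of all $g$ such that $g(y)\cap z_\alpha=y\cap z_\alpha$ for every $y$. Let $\Sigma$ be the countable discrete group of all maps $s^\frown y\mapsto\rho(s)^\frown y$, where $\rho$ permutes $2^n$ for some $n$. Every element of $G_\alpha\cup\Sigma$ restricts to a homeomorphism of $\FF_\alpha$ and to a homeomorphism of $Y_\alpha$. Set $P_\alpha=\Sigma\times G_\alpha$.

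\noindent\textbf{Claim 2.} For every injective $\bar{y}\in Y_\alpha^\ell$, the map $P_\alpha\longrightarrow Y_\alpha^\ell$ given by $(\rho,g)\mapsto\rho(g(\bar{y}))$ is continuous and open, and it has dense range.

\noindent\textit{Proof.} Continuity holds because $G_\alpha$ preserves each summand of $Y_\alpha$. Let $n$ be any number so large that the $y_j\re n$ are distinct and each $y_j\supseteq z_\alpha\setminus n$. Given $y'_j\in N_\alpha(y_j\re n)$, translate by $y_j\triangle y'_j$ on the cylinder determined by $y_j\re n$, for each $j$, and use the identity elsewhere. This element of $G_\alpha$ maps $\bar{y}$ to $\bar{y}'$ without changing the first $n$ digits of any point. As this applies to every injective tuple, the map is open.

Finally, every non-empty open subset of $Y_\alpha^\ell$ contains a set $\prod_jN_\alpha(s_j)$, where the $s_j\in 2^n$ are distinct and $n$ is as above. A permutation of $2^n$ that sends each $y_j\re n$ to $s_j$ moves $\bar{y}$ into this set. $\blacksquare$

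For $p=((\rho_\alpha,g_\alpha):\alpha\in\kappa)$, set $h_p=\prod_{\alpha\in\kappa}(\rho_\alpha\circ g_\alpha)$. By the two claims and general position, Theorem \ref{t:match} applies to $Y$ and yields $p,q$ with $h_p[D]=h_q[E]$. The restriction of $h_q^{-1}\circ h_p$ to $X$ is the required homeomorphism.
\end{proof}

\section{Optimality}\label{s:opt}

The $\GPP$ cannot be omitted from Theorem \ref{t:main}(b), even if all factors are continua. The Menger curve is $\CDH$ \cite{B}, but its square is not strongly $2$-homogeneous \cite{KKT}, hence not $\CDH$ by Lemma \ref{l:nhom}.

For the next two examples, set $Z=\Ec^\omega$ and $L=Z\oplus 2^\omega$. Then $L$ is a crowded, totally separated, $\CDH$ Polish space. As in the proof of Theorem \ref{t:powers}, $Z$ is homogeneous, so none of its points has a local base of clopen sets. Therefore, a point of a power of $L$ has such a base if and only if all its coordinates lie in $2^\omega$. The first example shows that homogeneity cannot be dropped from Theorem \ref{t:main}.

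\begin{proposition}
If $\kappa$ is infinite, then $L^\kappa$ is not $\CDH$.
\end{proposition}
\begin{proof}
The set $(2^\omega)^\kappa$ is invariant under $\HH(L^\kappa)$ but not open. Apply Lemma \ref{l:open}.
\end{proof}

One might hope to dispense with all hypotheses on single factors, by showing that a product of fewer than $\pppp$ Polish spaces is $\CDH$ whenever all sufficiently large countable subproducts are. This fails as soon as $\omega_1<\pppp$. We will use Dijkstra's theorem \cite{D} that $Z\times W$ is homeomorphic to $Z$ for every non-empty almost zero-dimensional Polish space $W$. Countable powers of $L$ are spaces of this kind.

\begin{proposition}
The product $Z\times L^{\omega_1}$ is not $\CDH$, although every countable subproduct that includes the first factor is $\CDH$.
\end{proposition}
\begin{proof}
The subproducts in question are homeomorphic to $Z$. Suppose that the whole product is $\CDH$, and let $x$ be a point with all $L$-coordinates in $2^\omega$. By Lemma \ref{l:open}, there is a homeomorphism $h$ such that all but finitely many $L$-coordinates of $h(x)$ lie in $Z$. Choose countable $h$-closed sets $A\subsetneq B$ such that $A$ contains the first index and the exceptional ones, and set $T=B\setminus A$. By \eqref{e:fiber}, some homeomorphism of $L^T$ maps $x\re T$ to $h(x)\re T$. But only the first of these points has a local base of clopen sets.
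\end{proof}

Our results stop short of a characterization for arbitrary Polish factors. In particular, we have not been able to decide the following points:
\begin{itemize}
\item Whether the extra assumption in Theorem \ref{t:main} is needed when $\kappa\leq\omega$ and $\covM=\omega_1$,
\item Whether (b) implies (c) in Theorem \ref{t:powers}, and whether (b) is necessary when $Z$ is not compact,
\item Whether Theorem \ref{t:continua} holds for arbitrary continua when $\aleph_\omega\leq\kappa<\pppp$.
\end{itemize}

\end{document}
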